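\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf A Short Proof of the Identifiability Theorem for Bifactor Models}
\vspace{.5cm}

\begin{quotation}
\noindent{\it Abstract:}
In a bifactor model, every item reflects a general factor and the group factor of its own testlet. Fang, Guo, Xu, Ying and Zhang found the exact set of parameter values at which the standard model is identifiable, for both continuous and dichotomous responses. This paper gives a shorter, self-contained proof of their theorem. Sufficiency is read off from explicit formulas for the loadings. The delicate case of necessity follows from one $2\times2$ determinant, with no classification of loading matrices. The dichotomous result follows from the continuous one by a change of parameters. The proof also shows that the Jacobian rank test decides global identifiability in the linear model.
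\end{quotation}

\section{Introduction}

The bifactor model \citep{holzinger1937} explains the dependence among test items by a general factor, which is shared by the whole test, and by $G$ independent group factors, each confined to one cluster of items, or testlet. A probit version for dichotomous items is due to \citet{gibbons1992}. Both versions are in routine use in educational and psychological measurement; \citet{reise2012} gives a survey.

The loadings can be estimated consistently only if the distribution of the responses determines them. This can fail even when there are more moments than parameters. \citet{green2018} gave such examples with equal loadings inside each testlet, and a software note \citep{mplus2021} treats the design with two testlets of three items. The complete answer for the standard model was obtained by \citet[Theorems 1 and 6]{fang2021}, whose conditions are necessary and sufficient at every parameter value. Their proof distinguishes seven cases. The hardest case rests on a list of the forms that the loadings of a testlet can take, and the case analysis is carried out a second time for the probit link.

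Other identifiability criteria do not yield this characterization. The three-indicator rule \citep{bollen1989} asks each item to load on a single factor. The row-deletion condition of \citet{anderson1956} and the matching criterion of \citet{sturma2025} are sufficient conditions, the latter for generic parameter values. \citet{qiao2024,qiao2025} give sufficient conditions for recovering an unknown bifactor or hierarchical structure. \citet{cui2026} study general block designs in a different setting, where the factor scores are themselves parameters. We know of no proof of the full characterization other than the original one.

The present paper proves the same theorem by a shorter route. When the conditions hold, we write the loadings in terms of the covariances. When they fail, one of three small perturbations preserves the distribution. Two of these are immediate. For the third, the main observation is that the rank condition in the theorem fails exactly when the tetrad differences within a testlet vanish, and that these differences stay zero when the general loadings are rescaled and their contribution is subtracted. The classical one-factor construction of \citet{spearman1927} then supplies new group loadings.

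Section \ref{sec:linear} states the result for the linear model and Section \ref{sec:probit} the result for the probit model. Section \ref{sec:remarks} records a consequence for local identifiability and compares the argument with earlier work. Section \ref{sec:discussion} concludes. An example and all proofs appear in the supplement that follows the references.

\section{Linear Bifactor Model}\label{sec:linear}

Let the items $1,\ldots,J$ be divided into known, nonempty testlets $\cB_1,\ldots,\cB_G$, and let $g_j$ index the testlet of item $j$. The standard linear bifactor model is
\begin{equation}\label{eq:model}
Y_j=d_j+a_j\eta_0+b_j\eta_{g_j}+\epsilon_j ,
\end{equation}
where $\eta_0,\ldots,\eta_G\sim N(0,1)$ and $\epsilon_j\sim N(0,\lambda_j)$, with $\lambda_j>0$, are all independent. The response vector is normal with mean $\mathbf d$ and covariance matrix $\Psi=(\psi_{ij})$, where
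\begin{equation}\label{eq:cov}
\psi_{ij}=a_ia_j+b_ib_j\,\mathbf 1\{g_i=g_j\}+\lambda_j\,\mathbf 1\{i=j\}.
\end{equation}

The $J\times(1+G)$ loading matrix $A$ has one column holding the $a_j$ and, for each $g$, one column holding the $b_j$ on $\cB_g$ and zeros elsewhere. Any of the $a_j$ and $b_j$ may vanish. Changing the sign of a column does not affect $\Psi$, so the parameter space $\mathfrak P$ is taken to consist of those $(A,\mathbf d,\boldsymbol\lambda)$ in which every nonzero column of $A$ has a positive first nonzero entry.

\begin{definition}
The linear bifactor model is identifiable at $(A,\mathbf d,\boldsymbol\lambda)\in\mathfrak P$ if no other point of $\mathfrak P$ gives the same distribution of the responses.
\end{definition}

For sets of items $S$ and $T$, let $\Psi[S,T]$ be the submatrix of $\Psi$ with rows $S$ and columns $T$, and let $V_S$ be the two-column matrix with rows $(a_j,b_j)$, $j\in S$. The conditions involve three sets, for which we keep the notation of \citet{fang2021}.
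\begin{itemize}
\item $\cQ_g=\{j\in\cB_g: b_j\neq0\}$, the items that measure the $g$th group factor.
\item $\cH_1=\{g: a_j\neq0\text{ for some }j\in\cB_g\}$, the testlets that measure the general factor.
\item $\cH_2$, the set of $g$ such that $\cB_g$ can be partitioned into $S$ and $T$ with $V_S$ and $V_T$ both of rank two.
\end{itemize}
Clearly $\cH_2\subseteq\cH_1$. A two-column matrix has rank two exactly when it has two independent rows, so
\begin{equation}\label{eq:H2}
g\in\cH_2\iff \det V_S\,\det V_T\neq0\ \text{ for some disjoint pairs }S,T\subseteq\cB_g .
\end{equation}

\begin{theorem}[{\citealp[Theorem 1]{fang2021}}]\label{thm:linear}
The linear bifactor model is identifiable at $(A,\mathbf d,\boldsymbol\lambda)$ if and only if one of the following holds.
\begin{itemize}
\item[P1] $|\cQ_g|\geq3$ for every $g$, and $|\cH_1|\geq3$.
\item[P2] $|\cQ_g|\geq3$ for every $g$, $|\cH_1|=2$, and $|\cH_2|\geq1$.
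\end{itemize}
\end{theorem}

\begin{remark}
Since $\cH_2\subseteq\cH_1$, the two conditions can be merged: $|\cQ_g|\geq3$ for every $g$, and $|\cH_1|+|\cH_2|\geq3$. In this sense every factor needs three indicators. The indicators of a group factor are items. Those of the general factor are testlets, and a testlet in $\cH_2$ counts twice.
\end{remark}

\section{Extension to Dichotomous Responses}\label{sec:probit}

In the probit bifactor model the factors are as before. Given the factors, the responses $Y_j\in\{0,1\}$ are independent, with
\begin{equation}
P(Y_j=1\mid\eta_0,\ldots,\eta_G)=\Phi(d_j+a_j\eta_0+b_j\eta_{g_j}),
\end{equation}
where $\Phi$ is the standard normal distribution function. The parameter is $(A,\mathbf d)$, subject to the same sign convention.

\begin{definition}
The probit bifactor model is identifiable at $(A,\mathbf d)$ if no other parameter value gives the same distribution of the responses.
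\end{definition}

Put $s_j=(1+a_j^2+b_j^2)^{1/2}$, and attach to $(A,\mathbf d)$ the point $(A^*,\mathbf d^*,\boldsymbol\lambda^*)\in\mathfrak P$ given by
\begin{equation}\label{eq:star}
(a_j^*,\,b_j^*,\,d_j^*)=(a_j,\,b_j,\,d_j)/s_j,\qquad \lambda_j^*=1/s_j^2 .
\end{equation}

\begin{proposition}\label{prop:transfer}
The probit model is identifiable at $(A,\mathbf d)$ if and only if the linear model is identifiable at $(A^*,\mathbf d^*,\boldsymbol\lambda^*)$.
\end{proposition}

Dividing the rows of $A$ by positive numbers changes none of the sets $\cQ_g$, $\cH_1$ and $\cH_2$. Theorem \ref{thm:linear} and Proposition \ref{prop:transfer} therefore give the next result at once.

\begin{theorem}[{\citealp[Theorem 6]{fang2021}}]\label{thm:probit}
The probit bifactor model is identifiable at $(A,\mathbf d)$ if and only if P1 or P2 holds.
\end{theorem}

\section{Remarks}\label{sec:remarks}

\subsection{Local and global identifiability}

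In practice, identifiability is often checked through the rank of a Jacobian matrix. For a general model, full rank gives only local identifiability, and deficient rank at a single point is inconclusive. The proof of Theorem \ref{thm:linear} shows that here the check is exact. In (b) and (c) below the sign convention is dropped, so that the $a_j$, $b_j$ and $\lambda_j$ range over an open subset of $\mathbb R^{3J}$.

\begin{proposition}\label{prop:local}
At any point of $\mathfrak P$, the following are equivalent.
\begin{itemize}
\item[(a)] The linear bifactor model is identifiable.
\item[(b)] The Jacobian of the map $(a_j,b_j,\lambda_j)_{j\le J}\mapsto\Psi$ has rank $3J$.
\item[(c)] This map is injective on a neighborhood of the point.
\end{itemize}
\end{proposition}

\subsection{Connections}

The closest earlier work is \citet{fang2021}. We take from it the plan of proving necessity by small perturbations, the perturbations of our Cases 1 and 2, and the rescaling by $c$ and $1/c$ that opens Case 3. The argument is simpler in three places.
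\begin{itemize}
\item {\it Sufficiency.} The original proof compares two parameter values and, under P2, eliminates an unknown scale factor by a rank argument. Here each of P1 and P2 gives a formula for one general loading, and the other general loadings follow by division.
\item {\it Necessity with two testlets.} The original proof introduces further sets to count the nonzero general loadings in a testlet, and splits the case accordingly. It then lists the possible forms of a testlet outside $\cH_2$, reduces each form to three items, and solves the three-item equations. We solve the same three equations, but the identity \eqref{eq:det} replaces all the rest. It applies regardless of the size of the testlet and of any zero or proportional rows.
\item {\it The probit link.} The original proof passes to thresholds and tetrachoric correlations and then repeats its seven cases. We make the same first step, and observe that it matches the solutions of the probit problem one-to-one with those of a linear problem. No case has to be revisited.
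\end{itemize}

The algebraic tools are classical. The triad ratios \eqref{eq:a1} and \eqref{eq:b}, and the construction of a single factor from vanishing tetrads, go back to \citet{spearman1927}; see also \citet{anderson1956} and \citet{bekker1987}. Formula \eqref{eq:a2} has the form used by \citet{albert1944} and \citet{ihara1986} to compute a communality from two disjoint sets of variables. We apply it to an item outside the testlet, where it returns only the part due to the general factor. The correspondence \eqref{eq:star} is the familiar one between normal ogive models and factor analysis of dichotomized variables \citep{takane1987}.

\section{Discussion}\label{sec:discussion}

The identifiability theorem for the standard bifactor model reduces to three recovery formulas and three perturbations. No genericity assumption is made, and no earlier identifiability result is used. The only fact quoted in the proofs of Theorems \ref{thm:linear} and \ref{thm:probit} is the derivative of the bivariate normal distribution function with respect to its correlation, which is needed for the probit link.

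\citet{fang2021} also give separate necessary and sufficient conditions for models with correlated group factors, and sufficient conditions for two-tier models. Those results are not reproved here. In such models the covariances between two testlets need not form a matrix of rank at most one, so other recovery formulas would be required.

\section*{Supplementary Materials}

The supplement below contains a numerical example and the proofs.

\clearpage
\appendix

\begin{center}
{\large\bf Supplement to ``A Short Proof of the Identifiability Theorem\\ for Bifactor Models''}
\end{center}

Appendix \ref{app:example} shows both halves of the argument on a small test. Appendix \ref{app:proofs} proves Theorem \ref{thm:linear} and Proposition \ref{prop:transfer}, and hence Theorem \ref{thm:probit}. Appendix \ref{app:local} proves Proposition \ref{prop:local}.

\section{Illustrative Example}\label{app:example}

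\begin{example}
Let items 1--4 form a testlet with loadings $(a_j,b_j)=(1,1),(2,1),(1,1),(2,1)$, and let items 5--7 form a second testlet, each with loadings $(2,1)$. Condition P2 holds with $S=\{1,2\}$ and $T=\{3,4\}$. Formula \eqref{eq:a2} recovers $a_5^2$ from the covariances:
\[
a_5^2=\begin{pmatrix}2&4\end{pmatrix}\begin{pmatrix}2&3\\3&5\end{pmatrix}^{-1}\begin{pmatrix}2\\4\end{pmatrix}=4 .
\]
If item 4 is deleted, $\cH_2$ becomes empty. For $c$ near $1$, Case 3 of the proof gives the loadings
\[
\Bigl(c,\ \sqrt{2-c^2}\Bigr),\qquad
\Bigl(2c,\ \frac{3-2c^2}{\sqrt{2-c^2}}\Bigr),\qquad
\Bigl(\frac2c,\ \sqrt{5-4/c^2}\Bigr)
\]
for items 1 and 3, for item 2, and for items 5--7, respectively. No covariance between distinct items depends on $c$.
\end{example}

\section{Proofs for Standard Bifactor Models}\label{app:proofs}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
{\bf Sufficiency.} Write $\rho_{ij}=\psi_{ij}-a_ia_j$. Each of the following identities holds at every parameter value at which its right side is defined:
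\begin{align}
a_p^2&=\psi_{pq}\psi_{pr}/\psi_{qr}
&&\text{for $p,q,r$ in three different testlets;}\label{eq:a1}\\
a_p^2&=\Psi[p,T]\,\Psi[S,T]^{-1}\,\Psi[S,p]
&&\text{for disjoint pairs $S,T\subseteq\cB_g$ and $p\notin\cB_g$;}\label{eq:a2}\\
b_p^2&=\rho_{pq}\rho_{pr}/\rho_{qr}
&&\text{for distinct $p,q,r$ in one testlet.}\label{eq:b}
\end{align}
The first and third are immediate from \eqref{eq:cov}. With $x=(a_p,0)^\top$, the right side of the second is $(x^\top V_T^\top)(V_SV_T^\top)^{-1}(V_Sx)=x^\top x$.

Under P1, choose $p,q,r$ in different testlets with $a_pa_qa_r\neq0$; then $\psi_{qr}\neq0$. Under P2, choose $S,T$ as in \eqref{eq:H2}, an item $q\in S$ with $a_q\neq0$, and an item $p$ in the other testlet of $\cH_1$ with $a_p\neq0$; then $\Psi[S,T]$ is invertible. By \eqref{eq:a1} or \eqref{eq:a2}, all parameter values with covariance matrix $\Psi$ share the same $a_p^2>0$. Given the sign of $a_p$, we obtain $a_j=\psi_{pj}/a_p$ for $j$ outside the testlet of $p$, including $j=q$, and then $a_j=\psi_{qj}/a_q$ for $j$ inside it. Thus $\Psi$ determines the general column up to sign, and so it determines the $\rho_{ij}$.

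For each $g$, now choose distinct $p,q,r\in\cQ_g$. Then \eqref{eq:b} gives $b_p\neq0$ up to sign, and $b_j=\rho_{pj}/b_p$ for the other $j\in\cB_g$. The sign convention fixes $A$. Finally, $\lambda_j=\psi_{jj}-a_j^2-b_j^2$, and $\mathbf d$ is the mean.

\medskip
{\bf Necessity.} It is enough to find loading matrices $A'\neq A$, arbitrarily close to $A$, that give the same $\psi_{ij}$ for $i\neq j$, with no regard to the sign convention. Indeed, when $A'$ is close enough to $A$, the numbers $\lambda_j'=\psi_{jj}-(a_j')^2-(b_j')^2$ are positive, and $A'$ is not one of the finitely many matrices obtained from $A$ by changing column signs. Normalizing the signs of $A'$ then gives a second point of $\mathfrak P$ with the same distribution.

If P1 and P2 both fail, one of three cases occurs. Loadings that are not mentioned are left unchanged.

\smallskip
{\bf Case 1:} $|\cQ_g|\leq2$ for some $g$. If $\cQ_g$ consists of two items $i$ and $j$, replace $(b_i,b_j)$ by $(cb_i,b_j/c)$ with $c\neq1$ near $1$. Otherwise $\cQ_g\subseteq\{i\}$ for some $i\in\cB_g$, and $b_i$ can be varied freely.

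\smallskip
{\bf Case 2:} all $|\cQ_g|\geq3$, and $|\cH_1|\leq1$. Choose $g$ with $\cH_1\subseteq\{g\}$, and rotate the vectors $(a_j,b_j)$, $j\in\cB_g$, through a common small angle. They are not all zero, so $A$ changes. Their inner products are preserved, and covariances between different testlets remain zero.

\smallskip
{\bf Case 3:} all $|\cQ_g|\geq3$, $|\cH_1|=2$, and $\cH_2=\emptyset$. Write $\cH_1=\{g,h\}$. For $c\neq1$ near $1$, multiply the $a_j$ by $c$ on $\cB_g$ and by $1/c$ on $\cB_h$. This changes $A$ and preserves the covariances between different testlets. To preserve those within $\cB_g$, we need numbers $b_j'$, tending to $b_j$ as $c\to1$, such that
\begin{equation}\label{eq:goal}
b_i'b_j'=m_{ij}:=(1-c^2)a_ia_j+b_ib_j\qquad\text{for distinct }i,j\in\cB_g .
\end{equation}
For any disjoint pairs $S=\{i,j\}$ and $T=\{k,l\}$ in $\cB_g$,
\begin{equation}\label{eq:det}
m_{ik}m_{jl}-m_{il}m_{jk}
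=\det\left[V_S\begin{pmatrix}1-c^2&0\\0&1\end{pmatrix}V_T^\top\right]
=(1-c^2)\det V_S\,\det V_T=0,
\end{equation}
by \eqref{eq:H2}. Number the items of $\cB_g$ as $1,2,3,\ldots$ with $b_1b_2b_3\neq0$. For $c$ near $1$, the numbers $m_{12},m_{13},m_{23}$ are nonzero and $m_{12}m_{13}/m_{23}$ is near $b_1^2>0$. So we may set
\[
b_1'=\operatorname{sgn}(b_1)\sqrt{m_{12}m_{13}/m_{23}},\qquad b_j'=m_{1j}/b_1'\quad(j\geq2),
\]
and then $b_j'\to b_j$ for all $j\in\cB_g$ as $c\to1$. By construction, \eqref{eq:goal} holds for the pairs $\{1,j\}$ and $\{2,3\}$. Two applications of \eqref{eq:det} give it for all remaining pairs:
\[
m_{2j}=\frac{m_{1j}m_{23}}{m_{13}}=b_2'b_j'\quad(j\geq4),
\qquad\text{and then}\qquad
m_{ij}=\frac{m_{1i}m_{2j}}{m_{12}}=b_i'b_j'\quad(3\leq i<j).
\]
The same construction, with $1/c$ in place of $c$, applies to $\cB_h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
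The map \eqref{eq:star} is a bijection from the probit parameter space onto the set of points of $\mathfrak P$ at which all responses have variance one. Its inverse divides $(a_j^*,b_j^*,d_j^*)$ by $(\lambda_j^*)^{1/2}$.

Let $Z$ follow the linear model at $(A^*,\mathbf d^*,\boldsymbol\lambda^*)$. Its covariance matrix $(\psi^*_{ij})$ is a positive definite correlation matrix. Conditioning on the factors shows that the probit response vector $Y$ is distributed as $(\mathbf 1\{Z_j\geq0\})_{j\le J}$. In particular,
\[
P(Y_j=1)=\Phi(d_j^*),\qquad P(Y_i=Y_j=1)=\Phi_2(d_i^*,d_j^*;\psi_{ij}^*)\quad(i\neq j),
\]
where $\Phi_2(u,v;r)$ is the standard bivariate normal distribution function with correlation $r\in(-1,1)$. It is strictly increasing in $r$, because $\partial\Phi_2/\partial r$ equals the bivariate normal density at $(u,v)$ \citep{plackett1954}. Hence the distributions of $Y$ and $Z$ determine each other.

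Every point of $\mathfrak P$ that gives the distribution of $Z$ has unit variances, and so lies in the image of \eqref{eq:star}. The probit parameters that give the distribution of $Y$ are therefore in bijection with the linear parameters that give the distribution of $Z$. One of these sets is a single point exactly when the other is.
\end{proof}

\section{Proof of Proposition \ref{prop:local} in Section \ref{sec:remarks}}\label{app:local}

\begin{proof}
Under (a), P1 or P2 holds. In the recovery formulas of Appendix \ref{app:proofs}, give each square root the sign of the true loading. The formulas then define a smooth map on the symmetric matrices near $\Psi$, and this map is a left inverse of the parametrization near the given point. The chain rule gives (b). A smooth map with injective derivative is locally injective, so (b) implies (c). Finally, if (a) fails, then P1 and P2 fail, and the necessity argument produces other points with the same $\Psi$ in every neighborhood. Thus (c) implies (a).
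\end{proof}

\end{document}
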